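\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\simlgr}{\xrightarrow{\ \sim\ }}
\newcommand{\sym}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cor}{cor}
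\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title[$R$-equivalence, cocharacters and zero-cycles]
{$R$-equivalence, cocharacters and zero-cycles on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $H$ be a reductive group over a field $k$ of characteristic zero, and let
$G$ be a connected normal subgroup such that $C=H/G$ is a torus. Let $\Lambda$
be the sheaf of those cocharacters of $C$ which lift to $H$. We prove that if
$H$ is $R$-trivial, for instance rational, then $H(k)/RG(k)$ is the Somekawa
$K$-group of $\Lambda$ and $\GG_m$. This gives a single presentation of
$G(k)/R$, together with norm maps, for tori, for all simply connected groups of
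classical type, and for all reductive groups whose adjoint group is
$R$-trivial. We deduce that on these groups, as well as on the adjoint
classical groups, two points which are rationally equivalent as zero-cycles are
$R$-equivalent. It follows that a simply connected classical group is retract
rational as soon as it is universally $\CH_0$-trivial, or $p$-retract rational
for every prime $p$.

\smallskip

\noindent {\em Keywords:} reductive group, $R$-equivalence, Somekawa $K$-group,
sheaf with transfers, zero-cycle, retract rationality.

\smallskip

\noindent {\em MSC 2020: 20G15, 14C25, 14E08, 14F42, 19D45}
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $G$ be a reductive group over a field $k$. The points of $G(k)$ which can
be joined to the identity by a rational curve form a normal subgroup $RG(k)$,
and the quotient $G(k)/R$ is the basic obstruction to the rationality of $G$.
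Nothing in its definition suggests that this quotient should have norm maps, or
that it should be visible on zero-cycles, since rational equivalence involves
curves of all genera.

Both properties hold, however, for the families of groups where $G(k)/R$ was
first computed. For a torus, it is the first Galois cohomology group of a
flasque torus \cite{CTS}. For $\SL_1(A)$, it is the reduced Whitehead group of
the central simple algebra $A$ \cite{Vos}, which Merkurjev and Suslin expressed
by means of $K_1$-zero-cycles on the Severi--Brauer variety \cite{MS}.
Chernousov and Merkurjev obtained descriptions of the same kind for special
unitary groups \cite{CM1} and for spinor groups of quadratic forms \cite{CM2}.
Kahn interpreted the case of tori in terms of Voevodsky's sheaves with
transfers, and asked how much of that picture remains for other linear groups
\cite{Ka}. The purpose of this paper is to give one formula which covers all
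these families, under a hypothesis which makes no reference to the
classification.

By an \emph{envelope} of $G$ we mean an exact sequence
\begin{equation}\label{eq_envelope}
1\longrightarrow G\longrightarrow H\xrightarrow{\ \chi\ } C\longrightarrow 1
\end{equation}
where $H$ is reductive and $C$ is a torus. For a field $F$ containing $k$, let
$\Lambda(F)$ be the group of the cocharacters $\chi\circ\lambda$, where
$\lambda$ runs over the cocharacters of $H$ defined over $F$. It depends only
on the root datum and on the Tits index of $H_F$. We consider the Somekawa
$K$-group $K(F;\Lambda)$, which is generated by symbols $\{\nu,a\}_{L/F}$ for
$L/F$ finite, $\nu\in\Lambda(L)$ and $a\in L^\times$, subject to bilinearity,
to the projection formulas and to Weil reciprocity (Definition \ref{def_K}). It
comes with a homomorphism
$$
\mu:K(F;\Lambda)\to C(F),\qquad \{\nu,a\}_{L/F}\mapsto N_{L/F}\bigl(\nu(a)\bigr).
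$$

Assume that $k$ has characteristic zero, and that $H$ is $R$-trivial, that is,
$H(F)/R=1$ for all $F$. Our main result (Theorem \ref{thm_main}) provides
canonical isomorphisms
$$
K(F;\Lambda)\simlgr H(F)/RG(F),\qquad
\ker\bigl(K(F;\Lambda)\xrightarrow{\mu} C(F)\bigr)\simlgr G(F)/R .
$$
In particular $F\mapsto G(F)/R$ is a birational sheaf with transfers, which
depends only on the pair $(C,\Lambda)$. An $R$-trivial envelope exists for
every torus, for every simply connected group of classical type, and for every
reductive group whose adjoint group is $R$-trivial (\S\ref{sec_examples}). For
an arbitrary envelope, the first map is still defined and its image is
$RH(F)/RG(F)$ (Theorem \ref{thm_general}). This shows that for every reductive
group the kernel of $G(F)/R\to G^{ad}(F)/R$ is central, and is a quotient of an
explicit abelian group.

We apply this to the comparison of $R$-equivalence with rational equivalence.
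Let $X$ be a smooth compactification of $G$. We show that the map
$$
G(F)/R\longrightarrow \CH_0(X_F)
$$
is injective if $G$ has an $R$-trivial envelope, and also if $G$ is adjoint of
classical type (Theorem \ref{thm_cycles}). Together with Sawant's theorem
\cite{Sa}, this implies that for a simply connected classical group, retract
rationality is equivalent to universal $\CH_0$-triviality, and to $p$-retract
rationality for all primes $p$ (Theorem \ref{thm_retract}). The latter
equivalence was proved for tori by Scavia \cite{Sc}. Both equivalences fail for
general rationally connected varieties, as Fiammengo and L\"uders have recently
shown \cite{FL}.

The construction of our symbols, from the norm principle of Gille and Merkurjev
\cite{Gi,Me1} and from the invariance of $G(F)/R$ under purely transcendental
extensions, follows the method of Chernousov and Merkurjev. To carry it out
without any information on $H$, we turn $F\mapsto H(F)/RG(F)$ into a presheaf
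on regular schemes. This rests on the specialization theorem of Gille and
Stavrova \cite{GS}. The inverse map is an invariant of $H$ in the sense of
\cite{Me3}. We obtain it from Voevodsky's cancellation theorem, which replaces
the computations in the $K$-theory of particular flag varieties. The
identification of $K(F;\Lambda)$ with a tensor product of sheaves is due to
Kahn and Yamazaki \cite{KY}; for $H=\GL_1(A)$, the sheaf $\Lambda$ is the sheaf
$\ZZ_A$ of Kahn and Levine \cite{KL}.

The method has clear limits. It gives no information on groups of type $E_8$,
and it does not settle the comparison with zero-cycles for half-spin groups.
For trialitarian groups of type $D_4$, we obtain this comparison only up to a
direct factor of exponent dividing $3$ (Theorem \ref{thm_triality}).

\bigskip

\noindent{\bf Notations and conventions.}
The base field $k$ has characteristic zero, and all rings are $k$-algebras.
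Reductive groups are connected. A semisimple group is \emph{of classical type}
if its absolutely almost simple factors are of type $A$, $B$, $C$ or $D$, with
trialitarian $D_4$ excluded. The subgroup $RG(F)$ consists of the values $g(0)$
of the elements $g\in G(F(t))$ which are regular at $0$ and $\infty$ and satisfy
$g(\infty)=1$. The natural map
\begin{equation}\label{eq_constant}
G(F)/R\to G\bigl(F(t_1,\dots,t_n)\bigr)/R
\end{equation}
is onto: if $g$ is regular at $a\in F^n$, then $s\mapsto g(a+s(t-a))$ joins
$g(a)$ to $g(t)$.

For a torus $C$ we put $C_*(F)=\Hom_F(\GG_m,C_F)$. For a finite extension $L/F$
we denote by $\cor_{L/F}:C_*(L)\to C_*(F)$ the corestriction, and by
$N_{L/F}:C(L)\to C(F)$ the norm. An element $\nu\in C_*(F)$ is defined over the
algebraic closure of $k$ in $F$. If $F$ is the function field of a normal
scheme $X$, it has therefore a value $\nu(x)\in C_*(\kappa(x))$ at each point
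$x\in X$. In sections \ref{sec_Q}--\ref{sec_K} we fix an envelope
\eqref{eq_envelope}.

\section{The quotient $H/RG$ on regular schemes}\label{sec_Q}

\subsection{Cocharacters}

As in the introduction, we put
$$
\Lambda(F)=\bigl\{\chi\circ\lambda \ \mid\ \lambda\in\Hom_F(\GG_m,H_F)\bigr\}
\subseteq C_*(F).
$$
The maximal split tori of $H_F$ are conjugate under $H(F)$. If $S$ is one of
them, $\Lambda(F)$ is then the image of $S_*(F)$, so that it is a subgroup.

Let $O$ be a discrete valuation ring with fraction field $K$ and residue field
$\kappa$. Its completion is $k$-isomorphic to $\kappa[[\pi]]$. Each
$c\in C(K)$ is uniquely of the form $c_0\,\nu(\pi)$ with
$c_0\in C(\kappa[[\pi]])$ and $\nu\in C_*(\kappa)$. We write $\nu=v(c)$.

\begin{lemma}\label{lem_cartan}
Let $h\in H(K)$. Then $v(\chi(h))\in\Lambda(\kappa)$. If $\chi(h)\in C(O)$,
then the reduction of $\chi(h)$ belongs to $\chi(H(\kappa))$.
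\end{lemma}

\begin{proof}
By the Cartan decomposition (\cite[4.4.3]{BT}, see also \cite{AHH}), we have
$h=h_1\,\lambda(\pi)\,h_2$ with $h_1,h_2\in H(\kappa[[\pi]])$ and
$\lambda\in\Hom_\kappa(\GG_m,H_\kappa)$. Thus $v(\chi(h))=\chi\circ\lambda$. If
this is zero, then $\chi(h)=\chi(h_1h_2)$.
\end{proof}

We shall use the norm principle in the following form.

\begin{theorem}[Gille \cite{Gi}, Merkurjev \cite{Me1}]\label{thm_norm}
For each finite field extension $L/F$, we have
$N_{L/F}\bigl(\chi(RH(L))\bigr)\subseteq\chi(RH(F))$.
\end{theorem}

\begin{lemma}\label{lem_Lambda}
(1) For each finite extension $L/F$ we have
$\cor_{L/F}\Lambda(L)\subseteq\Lambda(F)$.

\smallskip

\noindent (2) Let $X$ be a regular integral scheme with function field $K$. If
$\nu\in\Lambda(K)$, then $\nu(x)\in\Lambda(\kappa(x))$ for each $x\in X$.
\end{lemma}

\begin{proof}
(1) Let $\nu=\chi\circ\lambda\in\Lambda(L)$. Since $\lambda(\pi)$ belongs to
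$RH(L((\pi)))$, Theorem \ref{thm_norm} shows that
$(\cor_{L/F}\nu)(\pi)=N_{L/F}(\nu(\pi))$ belongs to $\chi(H(F((\pi))))$. We
conclude by Lemma \ref{lem_cartan}.

\smallskip

\noindent (2) Write $\nu=\chi\circ\lambda$. The geometric conjugacy class of
$\lambda$ is defined over a subfield $K_0\subseteq K$ which is finite over $k$,
and $X$ is a $K_0$-scheme. Let $Y$ be the projective $K_0$-variety of the
parabolic subgroups of the same type as $P(\lambda)$. For a field
$L\supseteq K_0$, we have $Y(L)\neq\emptyset$ if and only if the class contains
a cocharacter defined over $L$. Indeed, a parabolic $L$-subgroup has a Levi
subgroup over $L$, and exactly one member of the class gives rise to this pair.
As $Y(K)\neq\emptyset$, the valuative criterion of properness, applied along a
regular system of parameters at $x$, yields $Y(\kappa(x))\neq\emptyset$.
\end{proof}

\subsection{Specialization}

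The subgroup $RG(F)$ is normal in $H(F)$. We put
$$
Q(F)=H(F)/RG(F),
$$
so that the kernel of $\chi:Q(F)\to C(F)$ is $G(F)/R$. If $X$ is a regular
integral scheme with function field $K$, we put
$$
Q(X)=\bigl\{q\in Q(K)\ \mid\ \chi(q)\in C(X)\bigr\}.
$$
We want to evaluate such an element at any point of $X$. The tool is the
following consequence of \cite[Th.\ 8.14]{GS}, valid for any reductive group.

\begin{theorem}[Gille--Stavrova]\label{thm_GS}
Let $A$ be a henselian regular local $k$-algebra, with fraction field $K$ and
residue field $\kappa$. Then $G(K)=G(A)\cdot RG(K)$, and an element of $G(A)$
belongs to $RG(K)$ if and only if its reduction belongs to $RG(\kappa)$.
\end{theorem}

\begin{proposition}\label{prop_value}
Let $q\in Q(X)$ and $x\in X$. Let $A^h$ be the henselization of
$A=\cO_{X,x}$, and let $K^h$ be its fraction field. Then the image of $q$ in
$Q(K^h)$ is the class of an element $h\in H(A^h)$. The class
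$q(x)\in Q(\kappa(x))$ of the reduction of $h$ does not depend on the choice
of $h$.
\end{proposition}

\begin{proof}
Put $c=\chi(q)\in C(A)$, and let $t_1,\dots,t_d$ be a regular system of
parameters of $A$. We apply Lemma \ref{lem_cartan} successively to the
localizations of $A/(t_1,\dots,t_{i-1})$ at $(t_i)$. This shows that the
reduction of $c$ lies in $\chi(H(\kappa(x)))$. Since $\chi$ is smooth, there is
then $h_1\in H(A^h)$ with $\chi(h_1)=c$. The element $h_1^{-1}q$ belongs to
$G(K^h)/R$, so that it is the class of some $g\in G(A^h)$ by Theorem
\ref{thm_GS}. We take $h=h_1g$. If $h'$ is another choice, then $h^{-1}h'$ lies
in $G(A^h)\cap RG(K^h)$, and its reduction lies in $RG(\kappa(x))$ by the same
theorem.
\end{proof}

The map $q\mapsto q(x)$ is a homomorphism which commutes with $\chi$. If $q$ is
the class of $h\in H(\cO_{X,x})$, then $q(x)$ is the class of $h(x)$. If $q$ is
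the class of an element of $RH(K)$, then $q(x)$ is the class of an element of
$RH(\kappa(x))$, by Theorem \ref{thm_GS} applied to $H$.

Let $f:Y\to X$ be a morphism of regular integral schemes, and let $\eta$ be the
generic point of $Y$. For $q\in Q(X)$ we denote by $f^*q\in Q(Y)$ the image of
$q(f(\eta))$ in $Q(\kappa(\eta))$.

\begin{proposition}\label{prop_functor}
For each $y\in Y$, the value $(f^*q)(y)$ is the image of $q(f(y))$ in
$Q(\kappa(y))$. In other words, $Q$ is a presheaf of groups on regular integral
$k$-schemes.
\end{proposition}

\begin{proof}
Put $A=\cO_{X,f(y)}$ and $B=\cO_{Y,y}$, and let $h\in H(A^h)$ represent $q$. If
$A\to B$ is flat, then $A^h\to B^h$ is injective. It extends to the fraction
fields, so that $h_{B^h}$ represents $f^*q$, and the statement follows.

In general, let $\gp'$ be the kernel of $A^h\to B^h$. It is a prime ideal, and
$\gp=\gp'\cap A$ corresponds to $f(\eta)$. We apply the flat case to the local
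homomorphism $A_\gp\to (A^h)_{\gp'}$. It shows that the image of $q(f(\eta))$
in $Q(\kappa(\gp'))$ is the class of $h$ modulo $\gp'$. Extending scalars along
$\kappa(\gp')\to\Frac(B^h)$, we see that $h_{B^h}$ represents $f^*q$ in this
case as well.
\end{proof}

\subsection{Rigidity}

All the identities of the next section come from the following fact.

\begin{lemma}\label{lem_rigid}
Let $V$ be an open subset of an affine space over a field $F$, and let
$v\in V(F)$. Two elements of $Q(V)$ which have the same image in $C(V)$ and the
same value at $v$ are equal.
\end{lemma}

\begin{proof}
Their quotient lies in $G(F(V))/R$. By \eqref{eq_constant} it is the class of
some $g\in G(F)$, and its value at $v$ is the class of $g$ in $G(F)/R$.
\end{proof}

\section{Symbols}\label{sec_symbols}

\subsection{Definition and elementary properties}

Let $L=L_1\times\dots\times L_r$ be an \'etale algebra over a field $F$, and
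let $\nu\in\Lambda(L)=\prod_i\Lambda(L_i)$. The torus $V_L=R_{L/F}(\GG_m)$ is
open in an affine space. We consider the morphism
$$
n_\nu:V_L\to C,\qquad a\mapsto N_{L/F}\bigl(\nu(a)\bigr).
$$

\begin{lemma}\label{lem_symbol}
There is a unique $q_\nu\in Q(V_L)$ such that $\chi(q_\nu)=n_\nu$ and
$q_\nu(1)=1$. It is the class of an element of $RH(F(V_L))$.
\end{lemma}

\begin{proof}
Write $\nu=\chi\circ\lambda$. We apply Theorem \ref{thm_norm} over the field
$F(V_L)$ to $\lambda(a)$, where $a$ is the generic point of $V_L$. We get an
element of $RH(F(V_L))$ whose class $q$ satisfies $\chi(q)=n_\nu$. The value
$q(1)$ is the class of an element of $G(F)\cap RH(F)$, and $q_\nu=q(1)^{-1}q$
h as the required properties. Uniqueness is Lemma \ref{lem_rigid}.
\end{proof}

For $a\in L^\times$ we define the symbol
$$
\sym{\nu}{a}_{L/F}=q_\nu(a)\ \in\ RH(F)/RG(F).
$$

\begin{lemma}\label{lem_relations}
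(1) The symbols are central in $Q(F)$.

\smallskip

\noindent (2) The symbol $\sym{\nu}{a}_{L/F}$ is a homomorphism in each of the
variables $\nu$ and $a$, and it is the product of the symbols attached to the
factors $L_i$.

\smallskip

\noindent (3) For each field extension $F'/F$, the image of
$\sym{\nu}{a}_{L/F}$ in $Q(F')$ is $\sym{\nu}{a}_{L\otimes_FF'/F'}$.

\smallskip

\noindent (4) Let $L'/L/F$ be finite field extensions. For $\nu\in\Lambda(L)$,
$\nu'\in\Lambda(L')$, $a\in L^\times$ and $a'\in L'^\times$, we have
$$
\sym{\nu}{a'}_{L'/F}=\sym{\nu}{N_{L'/L}(a')}_{L/F},\qquad
\sym{\nu'}{a}_{L'/F}=\sym{\cor_{L'/L}\nu'}{a}_{L/F}.
$$
\end{lemma}

\begin{proof}
(1) For $h\in H(F)$, the element $h\,q_\nu\,h^{-1}$ has the two properties
which characterize $q_\nu$.

\smallskip

\noindent (2)--(4) By Proposition \ref{prop_functor}, the two sides of each
identity are the values of two elements of $Q(V)$, where $V$ is one of the tori
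$V_L$, $V_L\times V_L$, $(V_L)_{F'}$ and $V_{L'}$. These two elements take the
value $1$ at the origin. They have the same image in $C(V)$, by the
corresponding identity for the norm maps of $C$. They are therefore equal by
Lemma \ref{lem_rigid}.
\end{proof}

\begin{lemma}\label{lem_sp}
Let $O$ be a discrete valuation ring with fraction field $K$ and residue field
$\kappa$. Let $L/K$ be a finite field extension and let $O_L$ be the integral
closure of $O$ in $L$. For $\nu\in\Lambda(L)$ and $a\in O_L^\times$, the symbol
$\sym{\nu}{a}_{L/K}$ belongs to $Q(\Spec O)$, and its value at the closed point
is
$$
\prod_w\ \sym{\nu(w)}{a(w)}_{\kappa(w)/\kappa}^{\,e_w}.
$$
Here $w$ runs over the closed points of $\Spec O_L$, and $e_w$ is the
ramification index.
\end{lemma}

\begin{proof}
Since $O_L$ is finite and free over $O$, the scheme $V=R_{O_L/O}(\GG_m)$ is
open in an affine space over $O$. It is regular and integral, with generic
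fiber $V_L$. The cocharacter $\nu$ is defined over $O_L$, so that $n_\nu$
extends to the morphism $V\to C$ given by $b\mapsto N_{O_L/O}(\nu(b))$. Thus
$q_\nu\in Q(V)$.

Let $q$ be the restriction of $q_\nu$ to the closed fiber $V_\kappa$. Let $q'$
be the pull-back of $\prod_w q_{\nu(w)}^{\,e_w}$ by the reduction map
$V_\kappa\to\prod_wV_{\kappa(w)}$. We have $\chi(q)=\chi(q')$: after extending
$\kappa$ so as to split $C$, this is the usual formula for the norm of a finite
algebra. We have $q'(1)=1$. We also have $q(1)=1$, by Proposition
\ref{prop_functor} applied to the unit section of $V$. Lemma \ref{lem_rigid}
yields $q=q'$. It remains to apply Proposition \ref{prop_functor} to the
section $a\in V(O)$.
\end{proof}

\subsection{Reciprocity}

We begin with the projective line. If $p$ is a closed point of
$\mathbf{A}^1_F=\Spec F[t]$, we denote by $\theta_p\in F(p)$ the image of $t$.

\begin{proposition}\label{prop_line}
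Let $q\in Q(F(t))$ be such that $\chi(q)$ is regular at $0$ and $\infty$. Put
$\nu_p=v_p(\chi(q))\in\Lambda(F(p))$. Then
$$
q(0)=q(\infty)\ \prod_{p\neq0,\infty}\sym{\nu_p}{\theta_p}_{F(p)/F}.
$$
\end{proposition}

\begin{proof}
We consider the element
$$
q'=\prod_p\ \sym{\nu_p}{t-\theta_p}_{F(p)(t)/F(t)}\ \in Q(F(t)).
$$
The functions $\chi(q)$ and $\chi(q')$ have the same divisor on
$\mathbf{A}^1_F$, as one sees over an algebraic closure of $F$. Their quotient
lies then in $C(F[t])=C(F)$. It follows that $\chi(q')$ is regular at $\infty$,
which means that $\sum_p\cor_{F(p)/F}\nu_p=0$. By Lemma \ref{lem_relations}, we
have therefore $\prod_p\sym{\nu_p}{b}_{F(p)(t)/F(t)}=1$ for each
$b\in F(t)^\times$. Taking $b=t$ and $b=-1$, we get
$$
q'=\prod_p\ \sym{\nu_p}{1-\theta_p/t}_{F(p)(t)/F(t)}
=\prod_p\ \sym{\nu_p}{\theta_p-t}_{F(p)(t)/F(t)}.
$$
Lemma \ref{lem_sp} shows that $q'(\infty)=1$ and that
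$q'(0)=\prod_p\sym{\nu_p}{\theta_p}_{F(p)/F}$. The elements $q$ and
$q(\infty)\,q'$ have the same image under $\chi$ and the same value at
$\infty$, so that they are equal by Lemma \ref{lem_rigid}.
\end{proof}

\begin{corollary}\label{cor_weil}
Let $Z$ be a smooth projective connected curve over $F$, and let
$\nu\in\Lambda(F(Z))$. Let $f,g\in F(Z)^\times$ be functions whose divisors
have disjoint supports, with $f$ non-constant. Then
$$
\prod_{x}\ \sym{\nu(x)}{g(x)}_{F(x)/F}^{\,v_x(f)}
=\prod_{x}\ \sym{\nu(x)}{f(x)}_{F(x)/F}^{\,v_x(g)}.
$$
\end{corollary}

\begin{proof}
We view $F(Z)$ as a finite extension of $F(t)$ by $t\mapsto f$, and we apply
Proposition \ref{prop_line} to $q=\sym{\nu}{g}_{F(Z)/F(t)}$. By Lemma
\ref{lem_sp}, the left hand side is $q(\infty)^{-1}q(0)$. The divisor of
$\chi(q)=N_{F(Z)/F(t)}(\nu(g))$ is given by
$$
\nu_p=\sum_{x\mapsto p}v_x(g)\,\cor_{F(x)/F(p)}\nu(x).
$$
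Since $f(x)$ is the image of $\theta_p$ in $F(x)$, Lemma \ref{lem_relations}
shows that the right hand side is $\prod_p\sym{\nu_p}{\theta_p}_{F(p)/F}$.
\end{proof}

\section{Comparison with Somekawa $K$-groups}\label{sec_K}

\subsection{Sheaves with transfers}

We work in the abelian tensor category of homotopy invariant Nisnevich sheaves
with transfers over $k$ \cite{MVW}. Such a sheaf $\cF$ is extended by
continuity to all fields $F\supseteq k$, to smooth $F$-schemes and to their
henselian local rings. We shall use the following facts, for which we refer to
\cite{MVW} and \cite{De}.

\smallskip

\noindent (T1) The contraction $\cF\mapsto\cF_{-1}$ is exact and is right
adjoint to $\cF\mapsto\cF\otimes\GG_m$. The unit
$\cF\to(\cF\otimes\GG_m)_{-1}$ is an isomorphism, by the cancellation theorem
\cite{Voe}.

\smallskip

\noindent (T2) If $X$ is a smooth connected $F$-scheme, there is an exact
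sequence
$$
0\to\cF(X)\to\cF(F(X))\xrightarrow{\ \partial\ }
\bigoplus_{x\in X^{(1)}}\cF_{-1}(F(x)).
$$

\noindent (T3) If $X$ is smooth and proper over $F$ and $s\in\cF(X)$, then the
evaluation of $s$, followed by the transfer, induces a homomorphism
$\CH_0(X)\to\cF(F)$.

\smallskip

The torus $C$ is a sheaf of this kind. Its contraction is $C_*$, and its
residue maps are the maps $v$ of \S\ref{sec_Q}. For $X$ smooth and connected
over $k$, we put $\Lambda(X)=\Lambda(k(X))\subseteq C_*(k(X))=C_*(X)$. Lemma
\ref{lem_Lambda} shows that $\Lambda$ is a subpresheaf with transfers of $C_*$.
It is birational, hence it is a homotopy invariant Nisnevich sheaf \cite{KS}.
By adjunction, the inclusion $\Lambda\to C_*=C_{-1}$ defines a morphism
$$
\mu:\ \cM=\Lambda\otimes\GG_m\longrightarrow C .
$$
We put $\cN=\ker(\mu)$ and $\cP=\coker(\mu)$.

\begin{lemma}\label{lem_N}
(1) The map $\cM_{-1}\to C_{-1}$ is injective with image $\Lambda$. Thus
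$\cN_{-1}=0$ and $\cP_{-1}=C_*/\Lambda$.

\smallskip

\noindent (2) For each smooth connected $F$-scheme $X$, we have
$\cN(X)=\cN(F(X))$. If $X$ is open in an affine space, this group is $\cN(F)$.

\smallskip

\noindent (3) An element of $\cN(X)$ takes the same value at any two
$R$-equivalent points of $X(F)$.
\end{lemma}

\begin{proof}
Assertion (1) follows from (T1), and (2) from (T2) and homotopy invariance. For
(3), we apply (2) to the open subsets of $\mathbf{A}^1_F$.
\end{proof}

\begin{definition}\label{def_K}
We denote by $K(F;\Lambda)$ the abelian group generated by the symbols
$\{\nu,a\}_{L/F}$, where $L/F$ is a finite field extension, $\nu\in\Lambda(L)$
and $a\in L^\times$, subject to the following relations.

\smallskip

(i) The symbol $\{\nu,a\}_{L/F}$ is a homomorphism in $\nu$ and in $a$.

\smallskip

(ii) With the notation of Lemma \ref{lem_relations}.(4),
$$
\{\nu,a'\}_{L'/F}=\{\nu,N_{L'/L}(a')\}_{L/F},\qquad
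\{\nu',a\}_{L'/F}=\{\cor_{L'/L}\nu',a\}_{L/F}.
$$

(iii) With the notation of Corollary \ref{cor_weil},
$$
\sum_xv_x(f)\,\{\nu(x),g(x)\}_{F(x)/F}=\sum_xv_x(g)\,\{\nu(x),f(x)\}_{F(x)/F}.
$$
\end{definition}

Kahn and Yamazaki \cite{KY} give two presentations of the sections over a
perfect field of a tensor product of homotopy invariant sheaves with transfers.
For $\Lambda\otimes\GG_m$, both have the above generators and the relations (i)
and (ii). The first one adds the relations (iii) in which $f$ takes the value
$1$ at the zeros and poles of $g$. The second one adds all of Somekawa's
reciprocity relations, which contain (iii). Since our relations lie between
these two, and since the tensor product commutes with extension of the base
field, we have
\begin{equation}\label{eq_KY}
K(F;\Lambda)\simlgr\cM(F),\qquad
\{\nu,a\}_{L/F}\mapsto\operatorname{Tr}_{L/F}(\nu\otimes a).
\end{equation}
We identify these two groups. Then $\mu(\{\nu,a\}_{L/F})=N_{L/F}(\nu(a))$.

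\subsection{Arbitrary envelopes}

\begin{theorem}\label{thm_general}
Let $F$ be a field containing $k$.

\smallskip

\noindent (1) There is a unique homomorphism $\Phi:\cM(F)\to H(F)/RG(F)$ which
maps $\{\nu,a\}_{L/F}$ to $\sym{\nu}{a}_{L/F}$. It is functorial in $F$, and
$\chi\circ\Phi=\mu$.

\smallskip

\noindent (2) The image of $\Phi$ is central and is equal to $RH(F)/RG(F)$.

\smallskip

\noindent (3) We have an exact sequence
$$
\cN(F)\xrightarrow{\ \Phi\ }G(F)/R\longrightarrow H(F)/R
\xrightarrow{\ \chi\ }\cP(F).
$$
\end{theorem}

\begin{proof}
(1) This is the content of Lemma \ref{lem_relations} and Corollary
\ref{cor_weil}.

\smallskip

\noindent (2) The symbols are central and belong to $RH(F)/RG(F)$. Conversely,
let $h\in H(F(t))$ be regular at $0$ and $\infty$, with $h(\infty)=1$. By
Proposition \ref{prop_line}, the class of $h(0)$ is a product of symbols.

\smallskip

\noindent (3) By (2), the class of an element of $G(F)\cap RH(F)$ is of the
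form $\Phi(m)$, and then $\mu(m)=1$. This gives the exactness at $G(F)/R$. By
(2) again, we have $\chi(RH(F))=\mu(\cM(F))$. Hence the last map is well
defined, and the sequence is exact at $H(F)/R$.
\end{proof}

\subsection{$R$-trivial envelopes}

We construct the inverse of $\Phi$ by lifting $\chi$ through $\mu$.

\begin{proposition}\label{prop_psi}
Assume that $H$ is $R$-trivial. There exists $\psi\in\cM(H)$ such that
$\mu(\psi)=\chi$ and $\psi(1)=0$. For each field $F$, the evaluation of $\psi$
induces a homomorphism
$$
\Psi:H(F)/RG(F)\to\cM(F).
$$
\end{proposition}

\begin{proof}
The generic point of $H$ belongs to $RH(k(H))$. By Theorem
\ref{thm_general}.(2), there is then $\psi_0\in\cM(k(H))$ such that
$\mu(\psi_0)=\chi$. Since $\chi$ is regular on $H$ and $\cM_{-1}\to C_{-1}$ is
injective, the residues of $\psi_0$ at the points of codimension one of $H$
vanish. Thus $\psi_0\in\cM(H)$ by (T2). We have $\psi_0(1)\in\cN(k)$, and we
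put $\psi=\psi_0-\psi_0(1)$.

Let $m,p_1,p_2:H\times H\to H$ be the multiplication and the two projections.
Since $\chi$ is a homomorphism, $m^*\psi-p_1^*\psi-p_2^*\psi$ belongs to
$\cN(H\times H)$. It vanishes at the origin, hence at every $F$-point by Lemma
\ref{lem_N}.(3) and the $R$-triviality of $H$. So $\psi:H(F)\to\cM(F)$ is a
homomorphism. Similarly, the restriction of $\psi$ to $G$ belongs to $\cN(G)$,
so that it vanishes on $RG(F)$.
\end{proof}

\begin{theorem}\label{thm_main}
Assume that $H$ is $R$-trivial. For each field $F\supseteq k$, the maps $\Phi$
and $\Psi$ are inverse to each other. We have therefore isomorphisms
$$
K(F;\Lambda)\simlgr H(F)/RG(F),\qquad
\cN(F)=\ker\bigl(K(F;\Lambda)\to C(F)\bigr)\simlgr G(F)/R .
$$
The inverse of the second one is the evaluation of $\psi|_G\in\cN(G)$.
\end{theorem}

\begin{proof}
The map $\Phi$ is onto by Theorem \ref{thm_general}.(2). It is then enough to
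prove that $\Psi(\sym{\nu}{a}_{L/F})=\{\nu,a\}_{L/F}$.

We put $V=V_L$ and consider two elements of $\cM(F(V))$. The first one is
$s=\Psi(q_\nu)$. The second one is the transfer $s'\in\cM(V)$ of
$\nu\otimes u\in\cM(V\times_FL)$, where $u$ is the tautological unit. Thus
$s'(a)=\{\nu,a\}_{L/F}$ for each $a\in V(F)$. We have $\mu(s)=\mu(s')=n_\nu$,
so that
$$
s-s'\in\cN(F(V))=\cN(F).
$$
In particular $s\in\cM(V)$, and $s(a)-s'(a)$ does not depend on $a\in V(F)$.

Let us compute $s(a)$. Let $A^h$ be the henselian local ring of $V$ at $a$, and
let $h\in H(A^h)$ represent $q_\nu$ as in Proposition \ref{prop_value}. The
elements $s$ and $h^*\psi$ of $\cM(A^h)$ agree over the fraction field of
$A^h$. They are equal by (T2), since $A^h$ is a direct limit of smooth integral
$F$-algebras. Evaluating at the closed point, we get
$$
s(a)=\Psi(q_\nu(a))=\Psi\bigl(\sym{\nu}{a}_{L/F}\bigr).
$$
For $a=1$, both $s(a)$ and $s'(a)$ vanish. We conclude that $s(a)=s'(a)$ for
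all $a$.
\end{proof}

\begin{corollary}\label{cor_norms}
Let $G$ be a reductive group which admits an $R$-trivial envelope. Then
$F\mapsto G(F)/R$ is the restriction to fields of a birational sheaf with
transfers. In particular, for each finite extension $L/F$ there is a norm
homomorphism $G(L)/R\to G(F)/R$, whose composite with the restriction is
$g\mapsto g^{[L:F]}$.
\end{corollary}

\section{Examples of envelopes}\label{sec_examples}

\subsection{The standard envelope}\label{subsec_standard}

Let $G$ be a reductive group with center $Z$. We embed $Z$ in a quasi-trivial
torus $\widetilde Z$ and we put
$$
H=(G\times\widetilde Z)/Z,\qquad C=\widetilde Z/Z .
$$
This is an envelope of $G$, which we call \emph{standard}. The projection
$H\to G^{ad}$ is a $\widetilde Z$-torsor, and such torsors are trivial over
semilocal rings. It follows that $H$ is birational over $G^{ad}$ to
$G^{ad}\times\widetilde Z$, and that $H(F)/R\simlgr G^{ad}(F)/R$. Theorems
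\ref{thm_general} and \ref{thm_main} give the following statement.

\begin{corollary}\label{cor_standard}
Let $G$ be a reductive group, and let $\cN$ be attached to a standard envelope.

\smallskip

\noindent (1) The kernel of $G(F)/R\to G^{ad}(F)/R$ is central and is a
quotient of $\cN(F)$.

\smallskip

\noindent (2) If $G^{ad}$ is $R$-trivial, then $\cN(F)\simlgr G(F)/R$.
\end{corollary}

Assertion (2) applies to tori. It applies also, whatever the center, to the
reductive groups whose simple factors are quasi-split, of inner type $A$ or of
type $B$, since their adjoint groups are rational.

\begin{lemma}\label{lem_exponent}
Let $G$ be semisimple, with center of exponent $e$. For a standard envelope we
have $e\,\cN=0$.
\end{lemma}

\begin{proof}
There is an isogeny $\iota:C\to\widetilde Z$ such that $\chi\circ\iota=e$.
Since $\chi$ maps $\widetilde Z_*$ into $\Lambda$, the multiplication by $e$ on
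$\cM$ factorizes through
$\iota\otimes1:\Lambda\otimes\GG_m\to\widetilde Z_*\otimes\GG_m$. The map
$\widetilde Z_*\otimes\GG_m\to\widetilde Z$ is an isomorphism, by Theorem
\ref{thm_main} applied to the envelope $\widetilde Z$ of the trivial group. It
identifies $\iota\otimes1$ with $\iota\circ\mu$, which vanishes on $\cN$.
\end{proof}

\subsection{Simply connected classical groups}\label{subsec_classical}

An adjoint classical group need not be $R$-trivial \cite{Me2}, so that we use
smaller envelopes. We refer to \cite[\S\S 23, 26]{KMRT} for the description of
these groups.

\begin{examples}\label{ex_classical}
(a) Let $G=\SL_1(A)$. We take $H=\GL_1(A)$, with $\chi$ the reduced norm. Then
$\Lambda(F)=\ind(A_F)\,\ZZ$.

\smallskip

\noindent (b) Let $G=\SU(B,\tau)$, where the center $K$ of $B$ is a quadratic
extension of $k$. We take $H=\mathrm{U}(B,\tau)$, with $\chi$ the reduced norm
to $R^1_{K/k}(\GG_m)$. The group $H$ is rational by the Cayley transform. We
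have $\Lambda(F)=0$ if $K\otimes_kF$ is a field, and
$\Lambda(F)=\ind(B\otimes_KF)\,\ZZ$ if $K\subseteq F$.

\smallskip

\noindent (c) The group $G=\Sp(A,\sigma)$ is rational, and we take $H=G$.

\smallskip

\noindent (d) Let $G=\Spin(A,\sigma)$, where $\sigma$ is an orthogonal
involution on a central simple algebra $A$ of any index, and of degree at least
$3$. We take for $H$ the Clifford group $\Gamma(A,\sigma)$, with
$\chi:H\to\GG_m$ the spinor norm. It is a $\GG_m$-torsor over
$\mathrm{O}^+(A,\sigma)$, so that it is rational by the Cayley transform. We
have
$$
\Lambda(F)=
\begin{cases}
\ZZ&\text{if $A_F$ is split and $\sigma_F$ is isotropic,}\\
2\ZZ&\text{otherwise.}
\end{cases}
$$
Indeed, the central $\GG_m$ gives $2\ZZ\subseteq\Lambda(F)$. If a cocharacter
of $\mathrm{O}^+(A,\sigma)_F$ has the weight $i$ with multiplicity $m_i$ in the
vector representation, then the spinor norm of its lifts has the parity of
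$\sum_{i>0}i\,m_i$. Each $m_i$ is divisible by $\ind(A_F)$, which is a power of
$2$. An odd value requires therefore that $A_F$ be split and $\sigma_F$ be
isotropic, and in that case it is provided by a hyperbolic plane.
\end{examples}

Envelopes and rationality are preserved by products and by Weil restrictions.
We get the following consequence.

\begin{corollary}\label{cor_classical}
Every simply connected group of classical type has a rational envelope, so that
Theorem \ref{thm_main} and Corollary \ref{cor_norms} apply to it.
\end{corollary}

\begin{remark}
In the cases (a) and (b), and in the case (d) when $A$ is split, Theorem
\ref{thm_main} should be compared with the descriptions given in \cite{MS,KL},
\cite{CM1} and \cite{CM2} respectively. These results are not used in the
proof.
\end{remark}

\section{Zero-cycles and retract rationality}\label{sec_cycles}

\subsection{Comparison with rational equivalence}

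\begin{theorem}\label{thm_cycles}
Let $G$ be a reductive $k$-group and let $X$ be a smooth compactification of
$G$. We assume either that

\smallskip

$(i)$ $G$ has an $R$-trivial envelope, for example $G$ is simply connected of
classical type, or $G^{ad}$ is $R$-trivial; or that

\smallskip

$(ii)$ $G$ is adjoint of classical type.

\smallskip

\noindent Then the map $G(F)/R\to\CH_0(X_F)$ is injective for each field
$F\supseteq k$.
\end{theorem}

\begin{proof}
{\it Case $(i)$.} By Lemma \ref{lem_N}.(2), the element $\psi|_G\in\cN(G)$
extends to $X$. By (T3) it defines a homomorphism $\CH_0(X_F)\to\cN(F)$. The
composite $G(F)/R\to\cN(F)$ is bijective by Theorem \ref{thm_main}.

\smallskip

\noindent{\it Case $(ii)$.} Let $G'$ be the simply connected cover of $G$, and
let $H$ be a standard envelope of $G'$. We choose a smooth compactification $Y$
of $H$ such that $H\to G$ extends to $Y\to X$. Since $Y$ is birational over $X$
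to the product of $X$ and a projective space, we have
$\CH_0(Y_F)\simlgr\CH_0(X_F)$. We have also $H(F)/R\simlgr G(F)/R$, so that it
is enough to prove the statement for $H$.

The morphism $G'\to G$ factorizes through the rational envelope of Corollary
\ref{cor_classical}, which acts on $G'$ by inner automorphisms. The map
$G'(F)/R\to H(F)/R$ is then trivial, and Theorem \ref{thm_general}.(3) shows
that $\chi:H(F)/R\to\cP(F)$ is injective. On the other hand, the residues of
$\chi\in C(k(Y))$ belong to $\Lambda$ by Lemma \ref{lem_cartan}. Since
$\cP_{-1}=C_*/\Lambda$, the image of $\chi$ in $\cP(k(Y))$ belongs to $\cP(Y)$.
By (T3), the injective map $H(F)/R\to\cP(F)$ factorizes through $\CH_0(Y_F)$.
\end{proof}

\subsection{A criterion for retract rationality}

Recall that a smooth proper variety $X$ is \emph{universally $\CH_0$-trivial}
if the degree $\CH_0(X_F)\to\ZZ$ is bijective for each $F$. For the notion of
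$p$-retract rationality we refer to \cite{Me4}. It is implied by retract
rationality, and we need only the following consequence of it. If $G$ is
$p$-retract rational, there exist an open subset $U$ of an affine space, a
morphism $U\to G$ and a finite extension $L/k(G)$ of degree prime to $p$, such
that the generic point of $G$ lifts to $U(L)$.

\begin{theorem}\label{thm_retract}
Let $G$ be a simply connected $k$-group of classical type, and let $X$ be a
smooth compactification of $G$. Let $(C,\Lambda)$ be attached to the envelope
of \S\ref{subsec_classical}. Then the following assertions are equivalent:

\smallskip

$(i)$ $G$ is retract rational;

\smallskip

$(ii)$ $X$ is universally $\CH_0$-trivial;

\smallskip

$(iii)$ $G$ is $p$-retract rational for each prime $p$;

\smallskip

$(iv)$ $G$ is $R$-trivial;

\smallskip

$(v)$ the map $K(F;\Lambda)\to C(F)$ is injective for each field $F\supseteq k$.
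\end{theorem}

\begin{proof}
The implication $(i)\Longrightarrow(ii)$ is \cite[Lemme 1.5]{CTP}, and
$(i)\Longrightarrow(iii)$ is clear. Theorem \ref{thm_cycles} gives
$(ii)\Longrightarrow(iv)$, and Theorem \ref{thm_main} gives
$(iv)\Longleftrightarrow(v)$.

\smallskip

\noindent $(iv)\Longrightarrow(i)$. Sawant has proved that an $R$-trivial
semisimple simply connected group over an infinite field is retract rational
\cite[Th.\ 1]{Sa}.

\smallskip

\noindent $(iii)\Longrightarrow(iv)$. We put $n=\psi|_G\in\cN(G)=\cN(k(G))$.
Let $p$ be a prime, let $U$ and $L$ be as above, and put $d=[L:k(G)]$. By Lemma
\ref{lem_N}.(2), the pull-back of $n$ to $U$ is a constant $c\in\cN(k)$. Thus
$n-c$ vanishes in $\cN(L)$, and the transfer gives $d\,(n-c)=0$ in $\cN(G)$.
Evaluating at $1$, we get $d\,c=0$, hence $d\,n=0$. Since $p$ is arbitrary and
$d$ is prime to $p$, we have $n=0$. We conclude by the last assertion of
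Theorem \ref{thm_main}.
\end{proof}

\subsection{The trialitarian case}

Part of Theorem \ref{thm_cycles} holds for an arbitrary envelope.

\begin{proposition}\label{prop_null}
Let $G\subseteq H$ be any envelope. Let $W$ be a smooth connected $k$-variety,
and let $\varphi:W\to G$ be a morphism whose value at the generic point belongs
to $RH(k(W))$. Then there exists $n\in\cN(W)$ such that, for each field $F$ and
each $w\in W(F)$, the class of $\varphi(w)$ in $G(F)/R$ is $\Phi(n(w))$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_general}.(3), the class of $\varphi$ in $G(k(W))/R$ is
$\Phi(n)$ for some $n\in\cN(k(W))=\cN(W)$. It remains to see that $\Phi$
commutes with the evaluation at a point $w$ of $W$. We choose a flag of smooth
subvarieties in a neighborhood of $w$. By Proposition \ref{prop_functor}, we
can then assume that $w$ has codimension one, and replace $W$ by its henselian
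local ring $O$ at $w$.

The group $\cM(O)$ is a quotient of the group of sections over $O$ of the
tensor product of $\Lambda$ and $\GG_m$ as presheaves with transfers. An
elementary finite correspondence with source $\Spec O$ factorizes through its
normalization. Hence $\cM(O)$ is generated by the transfers of the elements
$\nu\otimes a\in\cM(O_L)$, where $O_L$ is the integral closure of $O$ in a
finite extension $L$ of its fraction field, $\nu\in\Lambda(L)$ and
$a\in O_L^\times$. The value of such a generator at $w$ is
$e_{w'}\,\{\nu(w'),a(w')\}_{\kappa(w')/\kappa(w)}$, where $w'$ is the closed
point of $\Spec O_L$. We conclude by Lemma \ref{lem_sp}.
\end{proof}

\begin{theorem}\label{thm_triality}
Let $G$ be a simply connected $k$-group of type ${}^3D_4$ or ${}^6D_4$, and let
$E/k$ be a cubic extension such that $G_E$ is of classical type. Then
$$
G(k)/R=\Gamma_2\times\Gamma_3,
$$
where $\Gamma_2$ is an elementary abelian $2$-group, and $\Gamma_3$ is the
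kernel of $G(k)/R\to G(E)/R$ and has exponent dividing $3$. Two points of
$G(k)$ which are rationally equivalent on a smooth compactification of $G$ have
the same component in $\Gamma_2$.
\end{theorem}

\begin{proof}
We use a standard envelope $H$, and we put $\Gamma_2=\Phi(\cN(k))$. This is a
central subgroup of $G(k)/R$. We have $2\,\cN=0$ by Lemma \ref{lem_exponent}.
Write $G_E=\Spin(A,\sigma)$. The morphism $G_E\to G_E^{ad}$ factorizes through
the rational group $\mathrm{O}^+(A,\sigma)$. By Corollary
\ref{cor_standard}.(1), the group $G(E)/R$ is then a quotient of $\cN(E)$, so
that it is killed by $2$.

Let $\eta$ be the generic point of $G$, let $F=k(G)$, and let $T$ be the
maximal $F$-torus which contains $\eta$. Denote by $\overline\eta$ the image of
$\eta$ in $T^{ad}(F)$, where $T^{ad}$ is the image of $T$ in $G^{ad}$. Over
$F\otimes_kE$, the map $T\to T^{ad}$ factorizes through a maximal torus of
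$\mathrm{O}^+(A,\sigma)$, which is rational by the Cayley transform. Hence
$\overline\eta\in RT^{ad}(F\otimes_kE)$. Taking the norm, we get
$\overline\eta^{\,3}\in RT^{ad}(F)$, and therefore $\eta^3\in RH(F)$.

Proposition \ref{prop_null} applies to the morphism $g\mapsto g^3$. We get
$n\in\cN(G)$ such that $g^3=\Phi(n(g))$ in $G(k)/R$ for each $g\in G(k)$.
Subtracting $n(1)$, we can assume that $n(1)=0$. If $g\in\Gamma_3$, then $n(g)$
vanishes in $\cN(E)$ by Lemma \ref{lem_N}.(3). It is then killed by $3$ and by
$2$, so that $n(g)=0$ and $g^3=1$. In particular $\Gamma_2\cap\Gamma_3=1$. Each
$g\in G(k)/R$ is the product of $g^3\in\Gamma_2$ and of $g^{-2}\in\Gamma_3$,
whence the decomposition. Finally, the component $\Phi(n(g))$ of $g$ in
$\Gamma_2$ depends only on the class of $g$ in $\CH_0$, by Lemma
\ref{lem_N}.(2) and (T3).
\end{proof}

We do not know whether $\Gamma_3$ can be non-trivial.

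\end{document}
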